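\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\jnd}{\operatorname{jnd}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Spec}{\mathit{Spec}}

\numberwithin{equation}{section}

\begin{document}

\title[Spectrum of the Burnside Tambara functor]{A short calculation of the spectrum of the Burnside Tambara functor on a cyclic $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime ideals of the Burnside Tambara functor on a cyclic $p$-group were determined by Nakaoka. In this article we give a short proof of his theorem. Multiplication by one suitably chosen element detects membership in a prime ideal, and Frobenius reciprocity turns this test into a congruence for numbers of fixed points. The argument also works for an arbitrary finite group, with no use of the ghost Tambara functor or of a lying-over theorem.
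\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

{\it Tambara functors} \cite{Tam} are equivariant versions of commutative rings, in which restrictions $\res$ are accompanied by additive transfers $\ind$ and multiplicative transfers $\jnd$. The initial one on a finite group $G$ is the {\it Burnside Tambara functor} $\Omega_G$. Nakaoka introduced prime ideals of Tambara functors in \cite{N_Ideal}, and in \cite{N_Spec} he determined the set $\Spec\,\Omega_G$ of prime ideals when $G$ is cyclic of prime power order $p^r$.

For such a group, let $H_k$ be the subgroup of order $p^k$ and $R_k$ its Burnside ring, so that $R_0=\Z$. An ideal of $\Omega_G$ is a sequence $[I_0,\ldots,I_r]$ of ideals $I_k\subseteq R_k$ stable under $\res$, $\ind$ and $\jnd$, and it is said to lie {\it over} $I_0$. Nakaoka describes the primes by two operations $\Lcal$ and $\Scal$. They prolong a sequence $[I_0,\ldots,I_{k-1}]$ by the terms
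\begin{align*}
L(I_{k-1})&=\{a\in R_k\mid \res^k_{k-1}(a)\in I_{k-1}\},\\
S(I_{k-1})&=\text{the ideal of $R_k$ generated by }\ind^k_{k-1}(I_{k-1})\cup\jnd^k_{k-1}(I_{k-1}),
\end{align*}
respectively. Starting from the one-term sequence $(q)=q\Z$ we obtain sequences $\Lcal^i\Scal^{r-i}(q)$, and $\Lcal^i\Scal^{r-i}(0)$ is shortened to $\Lcal^i(0)$.

\begin{thm}[Nakaoka \cite{N_Spec}]\label{ThmSpec}
For a cyclic group $G$ of order $p^r$, the following is a complete list of the prime ideals of $\Omega_G$.
\begin{itemize}
\item[{\rm (i)}] For each prime number $q\ne p$, the $r+1$ ideals over $(q)$
\[ \Scal^r(q)\subsetneq\Lcal\Scal^{r-1}(q)\subsetneq\cdots\subsetneq\Lcal^r(q). \]
\item[{\rm (ii)}] The single ideal $\Lcal^r(p)$ over $(p)$.
\item[{\rm (iii)}] The $r+1$ ideals over $(0)$
\[ 0\subsetneq\Lcal(0)\subsetneq\cdots\subsetneq\Lcal^r(0). \]
\end{itemize}
\end{thm}

The proof in \cite{N_Spec} uses an explicit formula for $\jnd$ to compute the possible extensions of an ideal from $H_{k-1}$ to $H_k$, and then treats the three cases by separate inductions. Calle and Ginnett \cite{CG} constructed a family of prime ideals for every finite group by counting fixed points. By finding generators, they showed that the family is complete for cyclic groups. Completeness for all finite groups is due to Calle, Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CCMQSV}. They prove that the ghost rings form a Tambara functor, classify its primes, and return to $\Omega_G$ by the lying-over theorem of \cite{CMQSV}.

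Here completeness is proved directly from the definition of a prime ideal $\I=[I_0,\ldots,I_r]$. Among the elements outside $\I$ whose proper restrictions all lie in $\I$, take one, $z\in R_k$, with $k$ as large as possible, and let $q\Z$ be its annihilator as an element of the abelian group $R_k/I_k$. Then $\I$ is the ideal of Calle and Ginnett attached to $(H_k,q)$. This is shown in Section \ref{SecCrit}, without induction on $r$ and without distinguishing cases for $q$. Section \ref{SecSpec} translates the answer into the notation $\Lcal,\Scal$. The Appendix, which is not needed for Theorem \ref{ThmSpec}, gives the argument for any finite group.

Several ingredients are known. Section \ref{SecP} reproves a result of \cite{CG}, by the same test for primeness. Elements whose proper restrictions lie in $\I$ occur in the condition $\mathcal{P}(k)$ of \cite{N_Spec}, and Lemma \ref{LemCrit}(2) is the easy half of the criterion proved there. That such elements annihilate proper transfers modulo $\I$ is a standard device for Green functors (cf.\ \cite{Thev}, and \cite[\S4]{Chan} for a recent use). Attaching an extremal subgroup to a prime goes back to Dress's work on the Burnside ring \cite{Dress69}. What appears to be new is that a single $z$, chosen at the highest level, recovers the whole prime ideal.

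\bigskip

We now fix the notation, for any finite group $G$. Put $H^g=g^{-1}Hg$ and ${}^g\!H=gHg^{-1}$. The ring $\Omega(X)=\Omega_G(X)$ is the Grothendieck ring of finite $G$-sets over $X$, and $\Omega(G/H)$ is identified with the Burnside ring $A(H)$. A $G$-map $f$ induces a ring homomorphism $f^{\ast}$, an additive map $f_+$ and a unital multiplicative map $f_{\bullet}$, each functorial in $f$. For the projection $G/K\to G/H$ these are $\res^H_K$, $\ind^H_K$ and $\jnd^H_K$. On a $K$-set $X$, the last two are given by
\[ \ind^H_K(X)=H\times_KX,\qquad \jnd^H_K(X)=\mathrm{Map}_K(H,X). \]
The extension of $\jnd^H_K$ to $A(K)$ is polynomial: in the bases of transitive sets, it is given by polynomials with rational coefficients \cite{Dress71,Tam}. Conjugation is written $c_g\colon A(H)\to A(H^g)$. From the axioms of a Tambara functor \cite{Tam} we shall use Frobenius reciprocity
\begin{equation}\label{Frob}
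a\cdot\ind^H_K(1)=\ind^H_K\res^H_K(a)
\end{equation}
and the double coset formula
\begin{equation}\label{Mackey}
\res^L_K\jnd^L_H(a)=\prod_{g\in H\backslash L/K}\jnd^K_{H^g\cap K}\,c_g\res^H_{H\cap{}^g\!K}(a),
\end{equation}
which also holds with $\ind$ and $\sum$ in place of $\jnd$ and $\prod$.

\begin{dfn}[\cite{N_Ideal,N_Spec}]\label{DefPrime}
Put $f_!(a)=f_{\bullet}(a)-f_{\bullet}(0)$. An {\it ideal} $\I$ of $\Omega$ consists of ideals $\I(X)\subseteq\Omega(X)$ stable under all $f^{\ast}$, $f_+$ and $f_!$. An ideal $\I\ne\Omega$ is {\it prime} if, whenever $X,Y$ are transitive, $a\in\Omega(X)\setminus\I(X)$ and $b\in\Omega(Y)\setminus\I(Y)$, there are maps of finite $G$-sets $Z\overset{v}{\leftarrow}D\overset{w}{\to}X$ and $Z\overset{v'}{\leftarrow}D'\overset{w'}{\to}Y$ with
\[ v_!w^{\ast}(a)\cdot v'_!w'^{\ast}(b)\notin\I(Z). \]
\end{dfn}

\begin{rem}\label{RemOrbit}
Only transitive $G$-sets matter in this definition. Indeed, an element $x$ is the sum of the $\iota_+\iota^{\ast}(x)$ over the inclusions $\iota$ of the orbits, so membership in $\I$ is tested on orbits. On an orbit $O$ of the target of $f$, both $f_+(x)$ and $f_!(x)$ vanish if $f^{-1}(O)$ is empty. Otherwise they are the sum and the product, respectively, of the corresponding transfers from the orbits of $f^{-1}(O)$.

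Thus an ideal is a family of ideals $I_H\subseteq A(H)$ stable under $\res$, $\ind$, $\jnd$ and $c_g$. Call the elements
\begin{equation}\label{Transl}
a'=\jnd^L_{K^g}\,c_g\res^H_K(a)\qquad(K\le H,\ K^g\le L)
\end{equation}
the {\it translates} of $a\in A(H)$ in $A(L)$. An ideal contains the translates of its elements. A proper ideal is prime if and only if any two elements outside it have translates, in a common $A(L)$, whose product is outside it.
\end{rem}

For $K\le H$, the {\it mark} $\varphi_K\colon A(H)\to\Z$ is the ring homomorphism with $\varphi_K(X)=|X^K|$. Marks are compatible with restriction and conjugation. We need two more classical properties.

\begin{lem}\label{LemMark}
The following hold.
\begin{enumerate}
\item The kernel of $\varphi_H\colon A(H)\to\Z$ is spanned by the $\ind^H_K(1)$ with $K<H$.
\item The translate \eqref{Transl} satisfies $\varphi_L(a')=\varphi_K(a)$.
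\end{enumerate}
\end{lem}
\begin{proof}
(1) The sets $H/K=\ind^H_K(1)$ span $A(H)$, and only $H/H=1$ has an $H$-fixed point.

(2) It is enough to show $\varphi_L(\jnd^L_K(x))=\varphi_K(x)$ for $K\le L$ and $x\in A(K)$. The $L$-fixed points of $\mathrm{Map}_K(L,X)$ are the constant maps with value in $X^K$, so this holds when the coordinates of $x$ are nonnegative. Both sides are polynomials in these coordinates, so it holds for all $x$.
\end{proof}

\section{Marks on a cyclic $p$-group}

Until the Appendix, $G$ is cyclic of order $p^r$. We write $R_k=A(H_k)$ and replace $H_k$ by $k$ in all indices. The ring $R_\ell$ has the $\Z$-basis $\{H_\ell/H_j\}_{0\le j\le\ell}$, with marks
\begin{equation}\label{Table}
\varphi_i(H_\ell/H_j)=\begin{cases}\,p^{\ell-j}&(i\le j),\\ \,0&(j<i\le\ell).\end{cases}
\end{equation}
All conjugations are identities. Hence the translates of $a\in R_\ell$ in $R_k$ are the elements $\jnd^k_i\res^\ell_i(a)$ with $i\le\min(k,\ell)$, and Lemma \ref{LemMark}(2) reads
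\begin{equation}\label{Top}
\varphi_k(\jnd^k_i\res^\ell_i(a))=\varphi_i(a).
\end{equation}
For $a\in R_{\ell-1}$, the double coset formulas become
\begin{equation}\label{ResTr}
\res^\ell_{\ell-1}\ind^\ell_{\ell-1}(a)=pa,\qquad \res^\ell_{\ell-1}\jnd^\ell_{\ell-1}(a)=a^p.
\end{equation}

\section{Ideals $\Ps(k,q)\subseteq\Omega$}\label{SecP}

\begin{dfn}
For integers $0\le k\le r$ and $q\ge0$, let $\Ps(k,q)$ be the sequence with terms
\[ \Ps(k,q)_\ell=\{a\in R_\ell\mid \varphi_i(a)\in q\Z\ \text{ for all }i\le\min(k,\ell)\}\qquad(0\le\ell\le r). \]
\end{dfn}

\begin{prop}[\cite{CG}]\label{PropP}
If $q$ is $0$ or a prime number, then $\Ps(k,q)$ is a prime ideal over $(q)$.
\end{prop}
\begin{proof}
Each term is an ideal, the first term is $q\Z$, and restrictions preserve the sequence. Let $a\in\Ps(k,q)_{\ell-1}$, and let $b$ be $\ind^\ell_{\ell-1}(a)$ or $\jnd^\ell_{\ell-1}(a)$. By \eqref{ResTr}, $\varphi_i(b)\in q\Z$ for $i\le\min(k,\ell-1)$. When $\ell\le k$ we must also check $\varphi_\ell(b)$, which is $0$ or $\varphi_{\ell-1}(a)\in q\Z$ by Lemma \ref{LemMark}. So $\Ps(k,q)$ is a proper ideal.

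If $a$ and $b$ lie outside it, then $\varphi_i(a),\varphi_j(b)\notin q\Z$ for some $i,j\le k$. By \eqref{Top} they have translates $a',b'\in R_k$ with $\varphi_k(a'b')=\varphi_i(a)\varphi_j(b)\notin q\Z$. Thus $a'b'\notin\Ps(k,q)_k$.
\end{proof}

\section{Critical elements of a prime ideal}\label{SecCrit}

In this section, $\I=[I_0,\ldots,I_r]$ is any prime ideal of $\Omega$.

\begin{dfn}
An element $z\in R_k\setminus I_k$ is {\it critical} if $\res^k_i(z)\in I_i$ for all $i<k$.
\end{dfn}

For example $1\in R_0$ is critical, because $\jnd^k_0(1)=1$ and $\I\ne\Omega$.

\begin{lem}\label{LemCrit}
Let $z\in R_k$ be critical.
\begin{enumerate}
\item For every $x\in R_k$, we have $zx\equiv\varphi_k(x)z\pmod{I_k}$.
\item If $y\in R_j$ is critical and $j\le k$, then $z\cdot\jnd^k_j(y)\notin I_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{LemMark}(1), $x-\varphi_k(x)$ is an integer combination of the $\ind^k_i(1)$ with $i<k$. By \eqref{Frob}, $z\cdot\ind^k_i(1)=\ind^k_i\res^k_i(z)\in I_k$.

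(2) Some translates of $z$ and $y$, in a common $R_m$, have their product outside $I_m$. Neither of them can involve a proper restriction, since $z$ and $y$ are critical. So the product is
\[ \jnd^m_k(z)\cdot\jnd^m_j(y)=\jnd^m_k\bigl(z\cdot\jnd^k_j(y)\bigr), \]
and the claim follows from $\jnd^m_k(I_k)\subseteq I_m$.
\end{proof}

\begin{prop}\label{PropMain}
We have $\I=\Ps(k,q)$ for some $0\le k\le r$ and some $q$ which is $0$ or a prime number.
\end{prop}
\begin{proof}
Choose a critical element $z\in R_k$ with $k$ maximal, and define $q\ge0$ by
\[ q\Z=\{n\in\Z\mid nz\in I_k\}. \]
For $a\in R_\ell$ and $j\le\min(k,\ell)$, Lemma \ref{LemCrit}(1) and \eqref{Top} give
\[ z\cdot\jnd^k_j\res^\ell_j(a)\in I_k\quad\Longleftrightarrow\quad\varphi_j(a)\in q\Z. \]
If $a\in I_\ell$, the left side holds for every $j$, so $a\in\Ps(k,q)_\ell$. If $a\notin I_\ell$, take the least $j$ with $\res^\ell_j(a)\notin I_j$. This restriction is critical, so $j\le k$ by the choice of $k$. The left side fails for this $j$ by Lemma \ref{LemCrit}(2), so $a\notin\Ps(k,q)_\ell$. Hence $\I=\Ps(k,q)$.

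Finally, the critical elements of $R_0$ are the integers outside $I_0=q\Z$. They include $1$, and they are closed under multiplication by Lemma \ref{LemCrit}(2). So $q\Z$ is a prime ideal of $\Z$.
\end{proof}

\section{Structure of $\Spec\,\Omega$}\label{SecSpec}

In this section, each of $q,q'$ is $0$ or a prime number. By Propositions \ref{PropP} and \ref{PropMain}, the primes over $(q)$ are exactly $\Ps(0,q),\ldots,\Ps(r,q)$. It remains to write them in terms of $\Lcal$ and $\Scal$, and to compare them. Since restriction preserves marks, we have
\begin{equation}\label{EqL}
\Ps(k,q)_\ell=L(\Ps(k,q)_{\ell-1})\qquad(\ell>k).
\end{equation}

\subsection{Prime ideals over $0$ and over $q\ne p$}

\begin{prop}\label{Propq}
If $q\ne p$, then $\Ps(k,q)=\Lcal^{r-k}\Scal^k(q)$.
\end{prop}
\begin{proof}
The matrix \eqref{Table} is triangular, and its diagonal entries are nonzero in the domain $\Z/q\Z$. Therefore $\Ps(k,q)_\ell=qR_\ell$ for $\ell\le k$. In view of \eqref{EqL}, we only need $S(qR_{\ell-1})=qR_\ell$ for $1\le\ell\le r$.

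The inclusion $\subseteq$ holds because $\Ps(r,q)=[qR_0,\ldots,qR_r]$ is an ideal. This settles the case $q=0$. For $q\ne0$, it allows us to write $q-\jnd^\ell_{\ell-1}(q)=qx$ with $x\in R_\ell$. Then $\varphi_\ell(x)=0$ by \eqref{Top}, so $x=\ind^\ell_{\ell-1}(y)$ for some $y\in R_{\ell-1}$ by Lemma \ref{LemMark}(1). Thus
\[ q=\jnd^\ell_{\ell-1}(q)+\ind^\ell_{\ell-1}(qy)\in S(qR_{\ell-1}).\qedhere \]
\end{proof}

\subsection{Prime ideals over $p$}

\begin{prop}\label{Propp}
For every $k$, we have $\Ps(k,p)=\Ps(0,p)=\Lcal^r(p)$.
\end{prop}
\begin{proof}
A nontrivial orbit of a $p$-group has cardinality divisible by $p$, so $\varphi_i\equiv\varphi_0\pmod p$ for all $i$. This gives the first equality, and \eqref{EqL} gives the second.
\end{proof}

\subsection{Total picture}

\begin{prop}\label{PropIncl}
We have $\Ps(k,q)\subseteq\Ps(k',q')$ if and only if $q\Z\subseteq q'\Z$ and either $k'\le k$ or $q'=p$.
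\end{prop}
\begin{proof}
The condition is sufficient by the definition and Proposition \ref{Propp}. Conversely, assume the inclusion. The terms in $R_0$ give $q\Z\subseteq q'\Z$. By \eqref{Table}, the element $a=p^{r-k}-G/H_k$ of $R_r$ has $\varphi_i(a)=0$ for $i\le k$, so it lies in $\Ps(k,q)$. If $k'>k$, it follows that $p^{r-k}=\varphi_{k'}(a)\in q'\Z$, and so $q'=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSpec}]
The primes of $\Omega_G$ are the $\Ps(k,q)$, and Propositions \ref{Propq} and \ref{Propp} identify these with the ideals in the list. For $q\ne p$, Proposition \ref{PropIncl} gives $\Ps(r,q)\subsetneq\cdots\subsetneq\Ps(0,q)$, which is the chain in (i) or (iii).
\end{proof}

\begin{cor}[\cite{N_Spec}]
The Krull dimension of $\Omega_G$ is $r+1$.
\end{cor}
\begin{proof}
Write the prime over $(p)$ as $\Ps(0,p)$. Along a strictly increasing chain of primes $\Ps(k,q)$, the index $k$ never increases and $q$ changes at most once. So the length is at most $r+1$, and $\Ps(r,0)\subsetneq\cdots\subsetneq\Ps(0,0)\subsetneq\Ps(0,p)$ attains this bound.
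\end{proof}

\section{Appendix: The same argument, when $G$ is any finite group}

Section \ref{SecCrit} uses that the subgroups of $G$ form a chain. One more extremal choice removes this hypothesis, and recovers the list of primes in \cite{CCMQSV}. For $C\le G$ and $q\ge0$, put
\[ \Ps(C,q)_H=\{a\in A(H)\mid\varphi_K(a)\in q\Z\text{ for all $K\le H$ subconjugate to $C$ in $G$}\}. \]
By Lemma \ref{LemMark}(2), $a$ belongs to $\Ps(C,q)$ if and only if $\varphi_C(a')\in q\Z$ for all translates $a'$ of $a$ in $A(C)$.

\begin{thm}[\cite{CG,CCMQSV}]
For any finite group $G$, the prime ideals of $\Omega_G$ are the $\Ps(C,q)$, where $C\le G$ and $q$ is $0$ or a prime number.
\end{thm}
\begin{proof}
Restrictions and conjugations preserve $\Ps(C,q)$. By the double coset formulas and Lemma \ref{LemMark}, $\varphi_K(\ind^L_H(a))$ is a sum, and $\varphi_K(\jnd^L_H(a))$ is a nonempty product, of numbers of the form $\varphi_{H\cap{}^g\!K}(a)$. So $\Ps(C,q)$ is an ideal, and it does not contain $1$. Two elements outside it have translates $a',b'\in A(C)$ with $\varphi_C(a')\varphi_C(b')\notin q\Z$, so it is prime.

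Conversely, let $\I$ be prime. Call $z\in A(C)\setminus I_C$ critical if its restrictions to all proper subgroups of $C$ lie in $\I$. Again $1\in A(e)$ is critical, where $e$ is the trivial subgroup. Choose a critical $z\in A(C)$ with $|C|$ maximal, and define $q\ge0$ by $q\Z=\{n\in\Z\mid nz\in I_C\}$. Lemma \ref{LemMark}(1) and \eqref{Frob} give $zx\equiv\varphi_C(x)z\pmod{I_C}$ for $x\in A(C)$. Hence, for $a\in A(H)$,
\[ a\in\Ps(C,q)_H\quad\Longleftrightarrow\quad za'\in I_C\ \text{ for all translates $a'$ of $a$ in $A(C)$}. \]
The right side holds if $a\in I_H$.

Suppose $a\notin I_H$. Choose translates $z',a'\in A(L)$ of $z,a$ with $z'a'\notin I_L$ and with $|L|$ minimal. By \eqref{Mackey}, each restriction of $z'a'$ is a multiple of the product of a translate of $z$ and a translate of $a$. So $z'a'$ is critical by the minimality of $|L|$, and therefore $|L|\le|C|$. On the other hand, $z'=\jnd^L_{K^g}c_g\res^C_K(z)$ lies outside $\I$, which forces $K=C$. It follows that $L=C^g$ and $z'=c_g(z)$. Then $z\cdot c_{g^{-1}}(a')\notin I_C$, and $c_{g^{-1}}(a')$ is a translate of $a$ in $A(C)$. So the right side fails, and $\I=\Ps(C,q)$.

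Finally, the only translate of $n\in A(e)=\Z$ in $A(L)$ is $\jnd^L_e(n)$. If $m,n\notin I_e$, then $\jnd^L_e(mn)\notin I_L$ for some $L$, and so $mn\notin I_e$. Thus $I_e=q\Z$ is a prime ideal of $\Z$.
\end{proof}

\end{document}
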